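# A short proof that generically Gorenstein rings are not of Teter type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasanova, Herzog, Hibi and Moradi proved that a generically Gorenstein Cohen–Macaulay ring is Gorenstein if its canonical module maps onto its trace ideal. We prove this in two short paragraphs, using one exact sequence. Independently, we give short proofs of three of their trace computations for Artinian algebras. These remove a hypothesis on the field and establish their conjecture on truncated monomial complete intersections.

## 1. Introduction

Let $R$ be a Noetherian Cohen–Macaulay ring with a canonical module $\omega=\omega_R$. Thus $\omega$ is finitely generated and is a canonical module after localizing at each maximal ideal. This covers both the local and the standard graded setting [BH, 3.3.16, 3.6.9]. The *canonical trace* is
$$\operatorname{tr}(\omega)=\sum_{\psi\in \operatorname{Hom}_R(\omega,R)}\psi(\omega).$$
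The ring $R$ is *of Teter type* if it is not Gorenstein and $\operatorname{tr}(\omega)=\varphi(\omega)$ for a single homomorphism $\varphi\colon\omega\to R$. It is *generically Gorenstein* if $R_{\mathfrak p}$ is Gorenstein for every minimal prime $\mathfrak p$.

Our subject is the main general theorem of Gasanova, Herzog, Hibi and Moradi [GHHM, Theorem 1.1]. We use the numbering of the arXiv version throughout.

**Theorem 1.** *Let $R$ be generically Gorenstein. If $\varphi\colon\omega\to R$ has image $\operatorname{tr}(\omega)$, then $\varphi$ is an isomorphism and $R$ is Gorenstein. In particular, no generically Gorenstein ring is of Teter type.*

**Previous proofs.** The proof in [GHHM] first shows that $\varphi$ is injective. It then identifies $\omega$ with an ideal and computes $(\omega^{-1})^{-1}\cong R$. A result of Herzog and Kunz [HK, Korollar 7.29] and a depth count reduce the problem to dimension one. After changing the canonical ideal, the authors obtain a contradiction from the socle of an Artinian reduction.

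The shortest earlier route I know combines the injectivity step with a result of Herzog and Rahimbeigi [HR, Proposition 1.7]: a local ring with $\omega\cong\operatorname{tr}(\omega)$ is Gorenstein. They use the same fractional ideal computation to show that $\omega^{-1}$ is principal. They then quote [HK, Korollar 7.33] to conclude that $\omega$ is principal. Kumashiro and Miyashita [KM, Theorem 4.3] extend Theorem 1 to unmixed graded rings, with the conclusion "quasi-Gorenstein".

**What is new.** We replace everything after the injectivity step by one application of $\operatorname{Hom}_R(\omega,-)$. The proof needs no fractional ideals, no biduals, no reduction on the dimension, and neither result from [HK].

The injectivity step is essentially that of [GHHM]. The second step uses an idea of Lindo [L, Lemma 2.7]: a trace ideal $T$ with $\operatorname{Ext}^1_R(T,T)=0$ satisfies $\operatorname{Hom}_R(T,R/T)=0$. She uses it to show that various ideals have self-extensions. Our contribution is the observation that it proves Theorem 1. Both steps are proved in full in Section 2.

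Section 3 is independent of Section 2. It reproves Theorems 2.12, 3.11 and 4.1 of [GHHM] without free resolutions or divisor posets. It also extends Theorem 2.12 to all fields and proves the conjecture stated after Theorem 3.11.

## 2. Proof of Theorem 1

We use three textbook properties of $\omega$.

- **(a)** For every prime $\mathfrak p$, the module $\omega_{\mathfrak p}$ is a canonical module of $R_{\mathfrak p}$, hence nonzero and maximal Cohen–Macaulay [BH, 3.3.5]. In particular, the associated primes of $\omega$ are minimal primes of $R$.
- **(b)** $R_{\mathfrak p}$ is Gorenstein if and only if $\omega_{\mathfrak p}\cong R_{\mathfrak p}$ [BH, 3.3.7].
- **(c)** $\operatorname{Ext}^1_R(\omega,\omega)=0$ [BH, 3.3.10].

Recall also that $\operatorname{Hom}$ and $\operatorname{Ext}$ of finitely generated modules commute with localization. Hence so does the trace.

*Proof.* Put $T=\operatorname{tr}(\omega)=\varphi(\omega)$.

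*Step 1: $\varphi$ is injective.* Let $\mathfrak p$ be an associated prime of $\omega$. By (a), (b) and the hypothesis, $\omega_{\mathfrak p}\cong R_{\mathfrak p}$, so $T_{\mathfrak p}=R_{\mathfrak p}$. Thus $\varphi_{\mathfrak p}$ is a surjection between free modules of rank one, and $(\ker\varphi)_{\mathfrak p}=0$. The submodule $\ker\varphi\subseteq\omega$ therefore has no associated prime, so it is zero.

*Step 2: $\varphi$ is surjective.* Apply $\operatorname{Hom}_R(\omega,-)$ to $0\to\omega\xrightarrow{\varphi}R\to R/T\to0$. By (c) we get an exact sequence
$$\operatorname{Hom}_R(\omega,R)\longrightarrow\operatorname{Hom}_R(\omega,R/T)\longrightarrow\operatorname{Ext}^1_R(\omega,\omega)=0 .$$
The first arrow is zero, because every map $\omega\to R$ has image in $T$. Hence $\operatorname{Hom}_R(\omega,R/T)=0$. If $R/T$ had an associated prime $\mathfrak q$, the residue field of $R_{\mathfrak q}$ would be a submodule of $(R/T)_{\mathfrak q}$. It is also a quotient of $\omega_{\mathfrak q}\ne0$ by Nakayama's lemma, so we would have $\operatorname{Hom}_R(\omega,R/T)_{\mathfrak q}\neq0$. Therefore $R/T=0$.

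So $\varphi$ is an isomorphism, and $R$ is Gorenstein by (b). ∎

**Remarks.**

1. Step 2 needs only $T\cong\omega$, so by itself it proves the nontrivial direction of [HR, Proposition 1.7].
2. The same two steps prove a more general statement. Let $M$ be a finitely generated module over any Noetherian ring $R$. Suppose that $\operatorname{Supp}M=\operatorname{Spec}R$, that $\operatorname{Ext}^1_R(M,M)=0$, and that $M_{\mathfrak p}\cong R_{\mathfrak p}$ for all $\mathfrak p\in\operatorname{Ass}M$. Then any map $M\to R$ with image $\operatorname{tr}(M)$ is an isomorphism.

## 3. The Artinian trace computations

Let $K$ be any field, let $S=K[x_1,\dots,x_n]$ with $n\ge2$, and let $\mathfrak m=(x_1,\dots,x_n)$.

We recall some standard facts. Let $G$ be the quotient of $S$ by a regular sequence of forms of degrees $d_1,\dots,d_n$. Then $G$ is Artinian Gorenstein with socle degree $s=\sum(d_i-1)$, and the pairings $G_j\times G_{s-j}\to G_s$ are perfect. Consequently
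$$0:_G\mathfrak m^j=\mathfrak m^{s+1-j}G\qquad(0\le j\le s+1).$$
A nonzero quotient $R=G/J$ has canonical module $\omega_R=0:_GJ$ [BH, 3.3.7]. As in [GHHM], we use the natural map
$$\nu\colon\omega_R\hookrightarrow G\twoheadrightarrow R .$$

Take $R=G/\mathfrak m^{s+1-c}G$ with $0\le c\le s$. Then $\omega_R=\mathfrak m^cG$ is a quotient of the $S$-module $\mathfrak m^c$, and $\nu(\omega_R)=\mathfrak m^cR$. This gives the following criterion.

> **(∗)** If every $S$-linear map $\mathfrak m^c\to R$ has image in $\mathfrak m^cR$, then $\operatorname{tr}(\omega_R)=\nu(\omega_R)=\mathfrak m^cR$.

If moreover $c\ge1$, the trace is a proper ideal. Then $R$ is not Gorenstein, and so it is of Teter type.

**Lemma 2.** *Let $A=S/I$ with $I$ a monomial ideal, and let $c\ge0$. Suppose that for every monomial $v\notin I$ of degree less than $c$ and every index $i$, there is $j\ne i$ with $x_jv\notin I$. Then every $S$-linear map $\psi\colon\mathfrak m^c\to A$ has image in $\mathfrak m^cA$.*

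*Proof.* Suppose not. Then some monomial $v\notin I$ of degree less than $c$ occurs in $\psi(u)$ for a monomial $u$ of degree $c$. Fix $i$ such that $x_i$ has a larger exponent in $u$ than in $v$.

Choose $j\ne i$ with $x_jv\notin I$, and put $u'=x_ju/x_i$. The monomial $x_jv$ occurs in
$$x_j\psi(u)=x_i\psi(u').$$
Hence $x_i$ divides $v$, and $v'=x_jv/x_i$ occurs in $\psi(u')$. The pair $(u',v')$ has the same properties as $(u,v)$, with both exponents of $x_i$ lowered by one. This descent cannot continue forever, a contradiction. ∎

### Complete intersections in two variables

The next result is [GHHM, Theorem 2.12], which assumes that $K$ is infinite or that $f$ and $g$ are monomials.

**Theorem 3.** *Let $f,g\in S=K[x,y]$ be a regular sequence of forms of degrees $a\le b$, and let $1\le k\le a+b-1$. Put*
$$R=S/\big((f,g)+\mathfrak m^k\big),\qquad c=\min\{k-1,\ a-1,\ a+b-1-k\}.$$
*Then $\operatorname{tr}(\omega_R)=\mathfrak m^cR$, and this ideal is the image of a single graded map $\omega_R\to R$. Thus $R$ is Gorenstein if $c=0$, and of Teter type otherwise.*

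*Proof.* We may assume $b\le k$, because the following replacements change neither $R$ nor $c$.

- If $k\le a$, replace $f,g$ by $x^k,y^k$.
- If $a<k<b$, replace $g$ by a form of degree $k$ coprime to $f$. For infinite $K$, take the $k$th power of a linear form not dividing $f$. For finite $K$, homogenize an irreducible polynomial of degree $k$ in one variable.

Now $c=a+b-1-k$. So $k=s+1-c$, where $s=a+b-2$ is the socle degree of $G=S/(f,g)$. Since $c<a\le b\le k$, the ring $R$ maps onto $A=S/\mathfrak m^{c+1}$, and the preimage of $\mathfrak m^cA$ is $\mathfrak m^cR$. The algebra $A$ satisfies the hypothesis of Lemma 2. Hence every $S$-linear map $\mathfrak m^c\to R$ has image in $\mathfrak m^cR$, and (∗) applies. ∎

### Monomial complete intersections

**Theorem 4.** *Let $G=S/(x_1^{a_1+1},\dots,x_n^{a_n+1})$ with $1\le a_1\le\dots\le a_n$, and put $s=\sum a_i$. Suppose that*
$$1\le k\le\min\{s/2,\ s-a_n\},$$
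*and let $R=G/(0:_G\mathfrak m^k)$. Then $\operatorname{tr}(\omega_R)=\mathfrak m^kR$, and this ideal is the image of the multigraded map $\nu$. In particular, $R$ is of Teter type.*

*Proof.* We have $R=G/\mathfrak m^{s+1-k}G$. Let $v$ be a nonzero monomial of $R$ of degree less than $k$, and fix $i$. Since $\deg v<s-a_i=\sum_{j\ne i}a_j$, some $x_j$ with $j\ne i$ has exponent less than $a_j$ in $v$. Then $x_jv\ne0$ in $G$. Its degree is at most $k\le s-k$, so $x_jv\ne0$ in $R$. Now apply Lemma 2 with $A=R$ and $c=k$, and then (∗). ∎

The hypothesis holds for $1\le k\le a_1$, which gives [GHHM, Theorem 3.11].

After that theorem, the authors conjecture the same conclusion whenever $h_1<h_2<\dots<h_k$, where $h_j=\dim_KG_j$. Theorem 4 proves this conjecture, because their condition implies both of our bounds:

- Since $h_0=1<n=h_1$, the sequence $h_0,\dots,h_k$ is strictly increasing. The symmetry $h_k=h_{s-k}$ then forces $s-k\ge k$.
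- If $k>s-a_n$, every nonzero monomial of $G$ of degree $k$ is divisible by $x_n$. This gives $h_k\le h_{k-1}$, a contradiction.

### Monomial almost complete intersections

The last result is [GHHM, Theorem 4.1]. It is proved there with a mapping cone of Koszul complexes, and the authors ask for a simple combinatorial proof.

**Theorem 5.** *Let $Q=(x_1^{a_1},\dots,x_n^{a_n})$ and $w=x_1^{b_1}\cdots x_n^{b_n}$, where $0\le b_i<a_i$ and at least two $b_i$ are positive. Put $R=S/(Q,w)$, $g_i=x_i^{a_i-b_i}$ and $w_i=w/x_i^{b_i}$. Then*
$$\operatorname{tr}(\omega_R)=(g_i,\,w_i : b_i>0)R.$$

*Proof.* With $G=S/Q$ and $L=(g_1,\dots,g_n)\subseteq S$, we have $\omega_R=0:_Gw=L/Q$. This module is generated by the $g_i$ with $b_i>0$. Since $x_i^{b_i}g_i\in Q$, every map $\omega_R\to R$ sends such a $g_i$ into $0:_Rx_i^{b_i}=(g_i,w_i)R$. This proves the inclusion $\subseteq$.

Conversely, $g_i=\nu(g_i)$ lies in the trace. To obtain $w_i$, put $L_i=(g_j:j\ne i)$. The module $L/L_i$ is free over $S/L_i$ with basis $g_i$, and $w_iL_i\subseteq Q$. So there is an $S$-linear map $L\to R$ that kills $L_i$ and sends $g_i$ to $w_i$. It kills $Q$, because $x_i^{a_i}\mapsto w=0$ and $x_j^{a_j}\in L_i$ for $j\ne i$. It therefore induces a map $\omega_R\to R$ whose image contains $w_i$. ∎
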